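\documentclass[pre,amsmath,amssymb,preprint]{revtex4}
\begin{document}
\title{Steady-state L\'{e}vy flights in a convex container\\ of any shape and dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the steady state of a particle that is driven by an arbitrary
isotropic white noise and whose jumps are stopped by the wall of a bounded
convex container in $d$ dimensions. The particle is distributed like the charge
on a conductor, with a pair interaction that is given explicitly by the noise.
For L\'{e}vy flights of index $\alpha$ this is the Riesz equilibrium measure of
order $2-\alpha$. It is elementary in every ellipsoid and reduces to the known
symmetric beta distribution on an interval. For $d\ge2$ we also prove that the
relaxation spectrum is real, although detailed balance fails, and we bound all
relaxation rates from both sides. No smoothness of the wall is required.
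\end{abstract}

\maketitle

\section{INTRODUCTION}

A Brownian particle in a closed container ends up uniformly distributed,
whatever the shape of the container. No comparable rule has been available for
L\'{e}vy flights, the standard model of transport by rare long jumps \cite{MK}.
A flight can reach the wall from any point, detailed balance is lost, and the
stationary density depends on the whole geometry.

The basic exact result is due to Denisov, Horsthemke, and H\"{a}nggi
\cite{DHH}. They solved the fractional Fokker-Planck (FP) equation in the well
$[-l,l]$ and found a beta distribution, which for symmetric noise of index
$\alpha$ is proportional to $(l^2-x^2)^{\alpha/2-1}$. This law describes flights
whose jumps are \textit{stopped} at the wall \cite{DGBD,GZ}. It also follows
from the duality between two-sided reflection and exit from an interval
\cite{AAGP}, combined with Rogozin's exit probabilities \cite{Rog}. Both
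derivations are one-dimensional. The first uses the fact that a stationary
current on a line is constant, and the second uses the ordering of the line.

The stopping rule makes sense in any dimension. It has been studied as a
nonlocal Neumann condition \cite{BCGJ} and as a multidimensional Caputo
derivative \cite{Kol}, and related operators arise as limits of kinetic
equations \cite{CMP}. B\'{e}thencourt and Fournier \cite{BF} recently
constructed isotropic stable processes with stopped jumps in strongly convex
domains. To our knowledge, the steady state has not been identified for
$d\ge2$, except in one extreme case. If every jump is longer than the container,
the particle moves from wall to wall, and its stationary law solves Robin's
equation for the charge on a conductor. This fact underlies the
walk-on-boundary method for computing capacitances \cite{SS}.

In this paper, we show that the beta distribution and the charged conductor are
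instances of one law, which holds for \textit{every} isotropic white noise and
\textit{every} bounded convex container. We then use the same structure to
describe the relaxation to the steady state.

\section{FOKKER-PLANCK EQUATION IN A CONVEX CONTAINER}

Let $D\subset\mathbb{R}^d$, $d\ge1$, be a bounded open convex set of diameter
$L$. We choose the origin so that $D$ contains the ball $|x|<b$. The white noise
is the time derivative of a L\'{e}vy process $\eta(t)\not\equiv0$ whose law is
invariant under orthogonal transformations. Thus \cite{Sato}
\begin{equation}
 \langle e^{-ik\cdot\eta(t)}\rangle=e^{-t\psi(k)},\qquad
 \psi(k)=ak^2+\int(1-\cos k\cdot z)\,\nu(dz),
 \label{psi}
\end{equation}
where $a\ge0$ and the isotropic jump measure $\nu$ satisfies
$\int\min(1,|z|^2)\,\nu(dz)<\infty$. L\'{e}vy flights correspond to
$\psi=\gamma|k|^\alpha$ with $0<\alpha<2$.

As in Ref.~\cite{DHH}, the Langevin dynamics is defined through its increments
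over a time step $\tau\to0$. The particle moves along each increment until the
increment is completed or the wall is met:
\begin{equation}
 x_{n+1}=x_n+s_nz_n,\qquad
 s_n=\max\{s\in[0,1]:x_n+sz_n\in\overline D\}.
 \label{walk}
\end{equation}
Here the $z_n$ are independent and have the law $q_\tau$ of $\eta(\tau)$. For
$d=1$ this is the usual walk with two-sided reflection \cite{GZ,AAGP}. We shall
also consider Eq.~(\ref{walk}) with an arbitrary isotropic step law
$q\ne\delta$. Since the particle may sit on the wall, distributions are treated
as measures on $\overline D$. We write $P(f)=\int f\,dP$ and
$\hat P(k)=P(e^{-ik\cdot x})$.

To a jump measure $\nu$, and likewise to a step law $q$, we assign the kernel
\begin{equation}
 K_\nu(x)=\int_{|x|}^{L}\frac{\nu(\{|z|>r\})}{\omega\,r^{d-1}}\,dr
 \quad(|x|\le L),\qquad K_\nu(x)=0\quad(|x|>L),
 \label{K}
\end{equation}
where $\omega$ is the area of the unit sphere ($\omega=2$ for $d=1$). Let $z^L$
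denote the vector $z$ shortened, if necessary, to length $L$. Then
$\int K_\nu\,dx=(2d)^{-1}\int|z^L|^2\nu(dz)$ is finite. For a step law,
$\nabla K_q$ is integrable as well. The kernel of the noise (\ref{psi}) is
defined as the finite positive measure
\begin{equation}
 \mathcal K=a\,\delta+K_\nu .
 \label{calK}
\end{equation}

Let $\Pi f(x)$ be the mean of $f(x_1)$ for $x_0=x\in\overline D$, and let $f$ be
Lipschitz on $\overline D$ and smooth in $D$. By convexity, the ray from $x$ in
the direction $\theta$ meets $\overline D$ in one segment, of length
$\ell(\theta)\le L$. We integrate the derivative of $f$ along the flight and
average over its length and direction:
\[
 \Pi f(x)-f(x)=\int\frac{d\theta}{\omega}\int_0^{\ell(\theta)}
 q(\{|z|>r\})\;\theta\cdot\nabla f(x+r\theta)\,dr .
\]
Rays that run along the wall do not contribute, because $\partial D$ has zero
volume. Passing from polar coordinates to $y=x+r\theta$, we obtain the exact
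identity
\begin{equation}
 f(x)-\Pi f(x)=\int_D\nabla K_q(y-x)\cdot\nabla f(y)\,dy .
 \label{key}
\end{equation}
The wall enters only through the domain of integration, and isotropy makes the
integral kernel a gradient. Everything below rests on these two facts.

The same calculation for the free step $z^L$ and $f=e^{-ik\cdot x}$ gives the
Fourier transform of the kernel,
\begin{equation}
 k^2\hat{\mathcal K}(k)=ak^2+\int(1-\cos k\cdot z^L)\,\nu(dz).
 \label{Khat}
\end{equation}
This holds first for finite $\nu$, and then in general by monotone
approximation. Hence $\hat{\mathcal K}\ge0$. Since $\hat{\mathcal K}$ is
analytic and $\hat{\mathcal K}(0)>0$, it is positive almost everywhere.

Equation (\ref{key}) simplifies for suitable test functions. Let $\mathcal G$ be
the set of smooth functions $g$ with compact support in $D$ and $\int g\,dx=0$.
Let $f_g$ solve $-\Delta f_g=g$ with the Neumann boundary condition, i.e.,
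$\int_D\nabla f_g\cdot\nabla v\,dx=\int_D gv\,dx$ for all smooth $v$. In a
bounded convex domain, a solution of the Neumann problem with bounded right-hand
side has a bounded gradient \cite{Maz}. Therefore $f_g$ is admissible in
Eq.~(\ref{key}), and by approximation we may take $v(y)=K_q(y-x)$. This yields
\begin{equation}
 f_g-\Pi f_g=K_q*g\qquad\text{on }\overline D,
 \label{key2}
\end{equation}
where the asterisk denotes convolution in $\mathbb{R}^d$.

We now show that $\mathcal K_\tau=K_{q_\tau}/\tau$ converges weakly to
$\mathcal K$ as $\tau\to0$. Write $1-\cos k\cdot z^L=1-\cos k\cdot z+h(z)$. The
function $h$ is bounded, continuous, and zero near the origin, so that
$\langle h(\eta(\tau))\rangle/\tau\to\int h\,d\nu$ \cite{Sato}. Together with
$(1-e^{-\tau\psi})/\tau\to\psi$ and Eq.~(\ref{Khat}), this gives
$\hat{\mathcal K}_\tau(k)\to\hat{\mathcal K}(k)$ for $k\neq0$. The positive
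measures $\mathcal K_\tau$ are supported in $|x|\le L$. Their masses are at most
$2\hat{\mathcal K}_\tau(k)$ for $|k|=1/L$, and so are bounded. Weak convergence
follows.

Consequently $(\Pi f_g-f_g)/\tau\to-\mathcal K*g$ uniformly on $\overline D$,
and the limiting evolution equation is $dP(f_g)/dt=-P(\mathcal K*g)$. It is the
weak form of the FP equation
\begin{equation}
 \frac{\partial P}{\partial t}=\nabla\cdot(\mathbf 1_D\nabla V),
 \qquad V=\mathcal K*P,
 \label{FP}
\end{equation}
where $\mathbf 1_D$ is the indicator function of $D$. The probability current is
thus $-\nabla V$. This is Ohm's law for a conductor $D$ whose charges interact
through the potential $\mathcal K$.

\section{STEADY STATE FOR ARBITRARY ISOTROPIC NOISE}

We call a probability measure $P$ on $\overline D$ an \textit{equilibrium
measure} of $\mathcal K$ if, for some constant $c$,
\begin{equation}
 \mathcal K*P=c\quad\text{in }D
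 \label{eq}
\end{equation}
in the sense of distributions. For $a>0$ we also require $P(\partial D)=0$.
Equation (\ref{eq}) is precisely the stationarity condition
$P(\mathcal K*g)=0$, $g\in\mathcal G$, of the FP equation. The energy of a signed
measure $u$ is
\begin{equation}
 W(u)=\int\hat{\mathcal K}(k)\,|\hat u(k)|^2\frac{dk}{(2\pi)^d},
 \label{W}
\end{equation}
and $W(u,v)$ denotes the associated bilinear form. Equilibrium measures are
classical objects \cite{Land,Carl}. We include the short proofs needed here,
because condition (\ref{eq}) says nothing about the potential on the wall.

For a positive measure $Q$, the energy has the real-space form
\begin{equation}
 W(Q)=a\|Q\|_{L^2}^2+\iint K_\nu(x-y)\,Q(dx)\,Q(dy),
 \label{Wreal}
\end{equation}
where both sides may be infinite and the first term is absent if $a=0$. The first
term is Plancherel's theorem. For the second, by Tonelli's theorem, it is enough
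to treat jumps of one length $R\le L$. Then $K_\nu$ is the Newtonian potential
minus a constant for $|x|<R$. It is therefore superharmonic there, and it is
continuous away from the origin. Take a radial, compactly supported mollifier
$\chi_\epsilon$ with $0\le\hat\chi_\epsilon\le1$. We have
$K_\nu*\chi_\epsilon\to K_\nu$ pointwise and
$K_\nu*\chi_\epsilon\le K_\nu+o(1)$ uniformly. Parseval's identity holds for the
smooth kernel $K_\nu*\chi_\epsilon$. Fatou's lemma and the upper bounds just
stated allow us to let $\epsilon\to0$ on both sides, which proves
Eq.~(\ref{Wreal}).

Every equilibrium measure $P$ has finite energy. For $a>0$, Eq.~(\ref{eq}) shows
that $P$ has a density not exceeding $c/a$. For $a=0$, the potential $K_\nu*P$
is lower semicontinuous and equals $c$ almost everywhere in $D$. It is therefore
at most $c$ on all of $\overline D$, and Eq.~(\ref{Wreal}) gives $W(P)\le c$.

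Next, let $Q$ be any probability measure on $\overline D$ with finite energy. We
approximate it from inside $D$. Divide $\overline D$ into finitely many Borel sets
$S_j$ of diameter at most $b/3$, and choose $y_j\in S_j$. Let $Y$ be a random
vector with a smooth density supported in $|y|\le b/3$. For $x\in\overline S_j$
and $0<\epsilon<1$, convexity gives
\[
 x+\epsilon(Y-y_j)=(1-\epsilon)x+\epsilon(Y+x-y_j)\in D .
\]
Convolving each piece $Q|_{S_j}$ with the law of $\epsilon(Y-y_j)$ and summing,
we get a smooth probability density $Q_\epsilon$ with compact support in $D$. By
Parseval's identity and Eq.~(\ref{eq}), $W(P,Q_\epsilon)=c$. Each piece has
finite energy by Eq.~(\ref{Wreal}), so dominated convergence in Eq.~(\ref{W})
gives $W(Q_\epsilon-Q)\to0$. Hence $W(P,Q)=c$. This applies also to $Q=P$, and
we conclude that
\begin{equation}
 W(P)=c,\qquad W(Q)=W(P)+W(Q-P).
 \label{pyth}
\end{equation}
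The last term is positive unless $Q=P$. There is thus at most one equilibrium
measure, and it is the only minimizer of the energy.

We turn to the walk with a step law $q$. For smooth $f$, the right-hand side of
Eq.~(\ref{key}) is the convolution of an integrable function with a bounded one,
and so is continuous. By uniform approximation, $\Pi$ preserves continuous
functions on the compact set $\overline D$. The Krylov-Bogolyubov theorem then
provides a stationary law. Integrating Eq.~(\ref{key2}) against any stationary
law $P$ gives $P(K_q*g)=0$ for all $g\in\mathcal G$. The stationary law is
therefore unique, and it is the equilibrium measure of $K_q$.

It remains to let $\tau\to0$. The stationary law $P_\tau$ for the steps $q_\tau$
satisfies $\mathcal K_\tau*P_\tau=c_\tau$ in $D$. The constants $c_\tau$ are
bounded, since $c_\tau|D|$ does not exceed the mass of $\mathcal K_\tau$. Any
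sequence $\tau\to0$ has a subsequence along which $c_\tau\to c$ and
$P_\tau\to P$ weakly. Then $\mathcal K_\tau*P_\tau\to\mathcal K*P$ weakly, so $P$
satisfies Eq.~(\ref{eq}). By Eq.~(\ref{pyth}), the energy of $P_\tau$ for the
kernel $\mathcal K_\tau$ is $c_\tau$, and Fatou's lemma in Eq.~(\ref{W}) gives
$W(P)\le c$. For $a>0$ this implies $P\in L^2$ and hence $P(\partial D)=0$. Thus
$P$ is the equilibrium measure of $\mathcal K$, whichever subsequence was taken.

This proves the first main result. \textit{For every isotropic white noise and
every bounded convex container, the walk (\ref{walk}) has exactly one stationary
law $P_\tau$, the equilibrium measure of $K_{q_\tau}$. As $\tau\to0$, $P_\tau$
converges weakly to the unique equilibrium measure of $\mathcal K$,}
\begin{equation}
 P_{\mathrm{st}}=\operatorname*{arg\,min}_{Q}
 \Big[a\|Q\|_{L^2}^2+\iint K_\nu(x-y)\,Q(dx)\,Q(dy)\Big],
 \label{main}
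\end{equation}
\textit{where $Q$ ranges over the probability measures on $\overline D$.} In
particular, the stationary current vanishes identically in $D$. For $d\ge2$ this
does not follow from stationarity alone, which would permit circulation.

By Breiman's theorem for Feller chains with a unique stationary law on a compact
space \cite{Bre}, $P_\tau$ is also the almost sure limit of the histogram of a
single trajectory, for any starting point.

For Gaussian noise, Eq.~(\ref{main}) gives the uniform distribution. If $a=0$ and
all jumps are longer than $L$, then $K_\nu$ is a multiple of the Newtonian
potential plus a constant, and we recover the charged conductor \cite{SS}. As an
intermediate example, take Poisson noise with
$\psi\propto k^2/(k^2+\kappa^2)$. Up to a factor and an additive constant,
$K_\nu$ is then the screened potential $(\kappa^2-\Delta)^{-1}\delta$ for
$|x|\le L$. Applying $\kappa^2-\Delta$ to Eq.~(\ref{eq}) shows that the density
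is exactly uniform in the interior of any convex container, with the remaining
mass on the wall. Finally, the rule (\ref{walk}) commutes with invertible linear
maps, so the result carries over to all linear images of isotropic noises.

\section{STEADY-STATE L\'{E}VY FLIGHTS}

For $\psi=\gamma|k|^\alpha$ we have $a=0$ and
$\nu(\{|z|>r\})\propto r^{-\alpha}$. Equation (\ref{K}) shows that $K_\nu$ is a
positive multiple of $|x|^{2-d-\alpha}/(d+\alpha-2)$ plus a constant, with
$-\ln|x|$ in place of the power if $d=\alpha=1$. For $d\ge2$, the steady state is
therefore the unique probability measure on $\overline D$ such that
\begin{equation}
 \int\frac{P_{\mathrm{st}}(dy)}{|x-y|^{d+\alpha-2}}=\text{const}
 \qquad\text{for almost all }x\in D .
 \label{riesz}
\end{equation}
\textit{L\'{e}vy flights of index $\alpha$ in a convex container are distributed
according to its Riesz equilibrium measure of order $2-\alpha$.} This measure is
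known to be the limiting law of the point where a free flight of index
$2-\alpha$, started far away and conditioned to hit $\overline D$, first lands in
$\overline D$ \cite{Port}. Confinement at index $\alpha$ is thus dual to capture
at index $2-\alpha$.

For the ellipsoid with semiaxes $l_1,\dots,l_d$, the steady state is
\begin{equation}
 P_{\mathrm{st}}(x)=
 \frac{\Gamma\big(\frac{d+\alpha}{2}\big)}
 {\pi^{d/2}\,\Gamma\big(\frac\alpha2\big)\,l_1\cdots l_d}
 \Big(1-\sum_{i=1}^d\frac{x_i^2}{l_i^2}\Big)^{\alpha/2-1}.
 \label{ell}
\end{equation}
Densities of this form are familiar in potential theory \cite{PS,Land}, and
Eq.~(\ref{riesz}) is quickly verified. In polar coordinates about $x$, its
left-hand side is
$\frac12\int d\theta\int P_{\mathrm{st}}(x+s\theta)|s|^{1-\alpha}ds$. On each
chord, the expression in parentheses in Eq.~(\ref{ell}) equals
$(s_+-s)(s-s_-)\sum_i\theta_i^2/l_i^2$, where $s_-<0<s_+$. All dependence on $x$
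then drops out because
\begin{equation}
 \int_{s_-}^{s_+}[(s_+-s)(s-s_-)]^{\alpha/2-1}|s|^{1-\alpha}\,ds
 =\frac{\pi}{\sin(\pi\alpha/2)} .
 \label{chord}
\end{equation}
To prove Eq.~(\ref{chord}), integrate
$F(z)=z^{1-\alpha}(z-s_+)^{\alpha/2-1}(z-s_-)^{\alpha/2-1}$ around the cut
$[s_-,s_+]$. One has $F\sim1/z$ at infinity and
$\operatorname{Im}F=-\sin(\pi\alpha/2)|F|$ on the whole upper edge of the cut.
The calculation also applies for $d=1$, $\alpha\ne1$, while for $d=\alpha=1$ the
logarithmic kernel gives the arcsine law. For $d=1$, Eq.~(\ref{ell}) is the
symmetric beta distribution of Ref.~\cite{DHH}.

For other shapes with $d\ge2$, Eq.~(\ref{riesz}) makes the results of Riesz
potential theory available \cite{Land,Wal}. Let $v_D(y)$ be the probability that
a free flight of index $2-\alpha$ started at $y$ ever hits $\overline D$. Then
$e_D=(-\Delta)^{1-\alpha/2}v_D$ is a positive multiple of the equilibrium
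measure, and thus of $P_{\mathrm{st}}$. Since $v_D=1$ in $D$, the integral form
of the fractional Laplacian gives
\begin{equation}
 e_D(x)=C_{d,\alpha}\int_{\mathbb{R}^d\setminus D}
 \frac{1-v_D(y)}{|x-y|^{d+2-\alpha}}\,dy,\qquad x\in D,
 \label{ext}
\end{equation}
with $C_{d,\alpha}>0$. The kernel in Eq.~(\ref{ext}) has a positive Laplacian in
$x$. Hence the stationary density is smooth, positive, and strictly subharmonic
in $D$. It has \textit{no local maximum in the interior of any convex
container}, which is the general form of the accumulation at the walls found in
Ref.~\cite{DHH}.

Equation (\ref{ext}) also fixes the singularity at the wall. Since $v_D$
increases with $D$, balls $B_1\subset D\subset B_2$ give
$e_{B_2}\le e_D\le e_{B_1}$ in $B_1$. By Eq.~(\ref{ell}) and scaling, a ball of
radius $R$ and center $x_0$ has $e_B=C(R^2-|x-x_0|^2)^{\alpha/2-1}$, with $C$
independent of $R$. If the wall is of class $C^2$ with positive curvature, both
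balls can be chosen with fixed radii and tangent to the wall at any given point.
The density then lies between two positive multiples of
$\operatorname{dist}(x,\partial D)^{\alpha/2-1}$.

\section{RELAXATION TO THE STEADY STATE}

Confined L\'{e}vy flights violate detailed balance, since the jump rates between
interior points are symmetric while the stationary density is not uniform.
Nevertheless, the FP operator is self-adjoint in a suitable norm. For the
wall-to-wall walk this is related to Plemelj's symmetrization of the double-layer
potential \cite{KPS}. In this section $d\ge2$.

Let $0<\mu_1\le\mu_2\le\dots$ be the nonzero Neumann eigenvalues of $-\Delta$ in
$D$, with orthonormal eigenfunctions $\phi_n$. Convexity implies
$\mu_1\ge\pi^2/L^2$ \cite{PW}. Let $\mathcal H$ be the Hilbert space of bounded
functionals on the Sobolev space $H^1(D)$ that vanish on constants, with
\begin{equation}
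 \|u\|_*^2=\sup_f\frac{u(f)^2}{\|\nabla f\|^2_{L^2(D)}}
 =\sum_{n\ge1}\frac{u_n^2}{\mu_n},\qquad u_n=u(\phi_n).
 \label{norm}
\end{equation}
A signed measure of zero mass on $\overline D$ belongs to $\mathcal H$ if the
supremum over smooth $f$ is finite. By mollification, it then acts on all
Lipschitz functions by integration. The set $\mathcal G$ is dense in
$\mathcal H$, and $(u,g)_*=u(f_g)$. Each $u\in\mathcal H$ is a distribution
supported in $\overline D$, so Eq.~(\ref{W}) defines $W(u)\in[0,\infty]$.

We first compare free-space and Neumann resolvents. Put
\[
 \Lambda=\frac{(d+3)L}{b},\qquad
 R_\sigma(u)=\int\frac{|\hat u(k)|^2}{k^2+\sigma}\,\frac{dk}{(2\pi)^d}.
\]
We claim that, for $\sigma>0$ and $u\in\mathcal H$,
\begin{equation}
 \frac14\sum_n\frac{u_n^2}{\Lambda^2\mu_n+\sigma}\le R_\sigma(u)\le
 \sum_n\frac{u_n^2}{\mu_n+\sigma}.
 \label{res}
\end{equation}
Indeed, $R_\sigma(u)$ is the supremum of
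$2u(F)-\|\nabla F\|^2-\sigma\|F\|^2$ over $F\in H^1(\mathbb{R}^d)$, with $L^2$
norms. Restricting these norms to $D$ gives the upper bound. The lower bound
follows once every $f\in H^1(D)$ of zero mean is shown to have an extension $F$
with
\begin{equation}
 \|F\|^2\le4\|f\|^2,\qquad\|\nabla F\|^2\le4\Lambda^2\|\nabla f\|^2 .
 \label{extension}
\end{equation}

To construct $F$, let $p(x)=\inf\{s>0:x/s\in D\}$, so that $|\nabla p|\le1/b$ and
$x\cdot\nabla p=p$ almost everywhere. In the shell $1\le p\le1+1/(2d)$ set
$F(x)=[1-2d(p-1)]\,f(x/p^2)$, and set $F=0$ beyond it. The map $x\mapsto x/p^2$
fixes the wall and sends the shell injectively into $\overline D$. Its derivative
$p^{-2}[I-2(x/p)\otimes\nabla p]$ has norm at most $3L/b$ and determinant of
modulus $p^{-2d}\ge1/e$. Therefore $\|F\|^2\le(1+e)\|f\|^2$. Using
$\|f\|\le(L/\pi)\|\nabla f\|$, we also have
\[
 \|\nabla F\|_{L^2(\text{shell})}\le\sqrt e\,
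 \Big(\frac{3L}{b}\|\nabla f\|+\frac{2d}{b}\|f\|\Big)
 \le\sqrt e\,\Lambda\|\nabla f\| .
\]
This proves Eqs.~(\ref{extension}) and (\ref{res}). For smooth $f$ the extension
is Lipschitz. Equation (\ref{extension}) thus also shows that a signed measure
$u$ of zero mass on $\overline D$ with $R_\sigma(u)<\infty$ belongs to
$\mathcal H$, with
\begin{equation}
 \|u\|_*^2\le4(\Lambda^2+\sigma/\mu_1)\,R_\sigma(u).
 \label{member}
\end{equation}

On $\mathcal H$ the cutoff $L$ in the kernel is immaterial:
\begin{equation}
 W(u)=\int\frac{\psi(k)}{k^2}\,|\hat u(k)|^2\frac{dk}{(2\pi)^d}.
 \label{Wpsi}
\end{equation}
The terms containing $a$ agree, so suppose that $a=0$ and, at first, that $\nu$
is finite. Raising the cutoff in Eq.~(\ref{K}) adds a constant to $K_\nu$ on
$|x|\le L$, which leaves $W(g)$ unchanged for $g\in\mathcal G$. Sending the
cutoff to infinity in Eq.~(\ref{Khat}) proves Eq.~(\ref{Wpsi}) on $\mathcal G$.
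Both sides are bounded forms, because Eq.~(\ref{res}) gives
$R_0(u)\le\|u\|_*^2$, so they agree on $\mathcal H$. Monotone convergence extends
the identity to all $\nu$.

The form $W$ is finite on $\mathcal G$, and it is lower semicontinuous on
$\mathcal H$ by Fatou's lemma. It therefore defines a nonnegative self-adjoint
operator $A$ through $(Au,v)_*=W(u,v)$. For $v=g$ this reads
$(Au)(f_g)=u(\mathcal K*g)$, so $-A$ is the FP operator of Eq.~(\ref{FP}). Let
$\lambda_1\le\lambda_2\le\dots$ be the min-max values of $A$. To estimate them,
suppose that
\begin{equation}
 c_1\varphi(k^2)\le\psi(k)\le c_2\varphi(k^2),\qquad
 \frac{\varphi(w)}{w}=a+\int_0^\infty\frac{m(d\sigma)}{w+\sigma},
 \label{phi}
\end{equation}
with a positive measure $m$. We integrate Eq.~(\ref{res}) against $m$ and use
Plancherel's theorem for the term containing $a$. This gives
\[
 c_1\sum_n\frac{\varphi(\Lambda^2\mu_n)}{4\Lambda^2}\,\frac{u_n^2}{\mu_n}
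 \le W(u)\le c_2\sum_n\varphi(\mu_n)\,\frac{u_n^2}{\mu_n}.
\]
Since $\varphi$ increases, the min-max principle yields
\begin{equation}
 \frac{c_1}{4\Lambda^2}\,\varphi(\Lambda^2\mu_n)\le\lambda_n\le
 c_2\,\varphi(\mu_n),\qquad n\ge1 .
 \label{rates}
\end{equation}
Bounds of a similar form for absorbing walls are due to Chen and Song \cite{CS}.

Comparisons of the type (\ref{phi}) are used in the theory of unimodal L\'{e}vy
processes \cite{BGR}. For $d\ge2$, one holds for every isotropic noise, namely
\begin{equation}
 \varphi(w)=aw+\int\frac{w|z|^2}{2d+w|z|^2}\,\nu(dz),\qquad
 c_1=\tfrac12,\quad c_2=3 .
 \label{phi2}
\end{equation}
To check this, let $j(s)$ be the mean of $\cos s\theta_1$ over the unit sphere,
and let $\zeta=s^2/(2d)$. We need
$\frac12\zeta/(1+\zeta)\le1-j\le3\zeta/(1+\zeta)$. Taylor's formula gives
$\zeta-\zeta^2/2\le1-j\le\min(\zeta,2)$. This settles the upper bound, and the
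lower bound for $\zeta\le1$. It also shows that $j\le1/2$ at $\zeta=1$. Now
$(s^{d-1}j')'=-s^{d-1}j$. Hence $j$ decreases until its first positive critical
point, where $j\le0$, and $j^2+j'^2$ never increases. Moreover $j>-1/2$, because
for $d\ge2$ it is an average of values of the Bessel function $J_0>-0.41$. Thus
$|j|<1/2$ beyond that critical point, and $j\le1/2$ for all $\zeta\ge1$, as
required.

Finally, we show that $A$ governs the walk (\ref{walk}) as $\tau\to0$. Let
$A_\tau$ be the operator built from $\mathcal K_\tau$. Its form is
Eq.~(\ref{Wpsi}) with $(1-e^{-\tau\psi})/\tau$ in place of $\psi$, so that
$0\le\tau A_\tau\le1$. Let $u\in\mathcal H$ be a signed measure, and let $u\Pi$
be its image after one step. We have $K_{q_\tau}*u\in H^1(\mathbb{R}^d)$, since
$(1+k^2)\hat K_{q_\tau}$ is bounded and $R_1(u)<\infty$. Equation (\ref{key})
then shows that $u-u\Pi\in\mathcal H$. Equation (\ref{key2}) gives
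$(u-u\Pi,g)_*=u(K_{q_\tau}*g)=\tau(A_\tau u,g)_*$ for all $g\in\mathcal G$.
Therefore
\begin{equation}
 u\Pi=(1-\tau A_\tau)u .
 \label{step}
\end{equation}

As $\tau$ decreases to zero, the forms of $A_\tau$ increase to $W$. By the
monotone convergence theorem for closed forms \cite{Sim}, $A_\tau\to A$ in the
strong resolvent sense. Hence $e^{-tA_\tau}\to e^{-tA}$ strongly, uniformly on
bounded time intervals. Since $(1-s)^n-e^{-ns}\to0$ uniformly on $[0,1]$, it
follows that $(1-\tau A_\tau)^{[t/\tau]}\to e^{-tA}$ strongly.

Let the initial law have a density $P_0\in L^2(D)$. Equation (\ref{Khat}) and the
lower bound on $1-j$ give
$d\,\hat{\mathcal K}(0)/(2d+k^2L^2)\le\hat{\mathcal K}(k)\le\hat{\mathcal K}(0)$.
Equation (\ref{pyth}) gives $W(P_0-P_{\mathrm{st}})\le W(P_0)$. Together they
imply
\[
 R_{2d/L^2}(P_0-P_{\mathrm{st}})\le\frac{L^2}{d}\,\|P_0\|_{L^2}^2 .
\]
This bound does not depend on the kernel, so it holds also with $P_\tau$ in place
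of $P_{\mathrm{st}}$. By Eq.~(\ref{member}), $P_0-P_\tau$ is bounded in
$\mathcal H$. By the first main result, it converges weakly in $\mathcal H$ to
$P_0-P_{\mathrm{st}}$. According to Eq.~(\ref{step}), the law of $x_n$ is
$P_\tau+(1-\tau A_\tau)^n(P_0-P_\tau)$. The operators are self-adjoint and
converge strongly, so we may pass to the limit against any smooth test function.

We have obtained the second main result. \textit{For $d\ge2$, every isotropic
white noise, every bounded convex container, and every initial density
$P_0\in L^2(D)$, the law of $x_{[t/\tau]}$ converges weakly as $\tau\to0$ to}
\begin{equation}
 P(t)=P_{\mathrm{st}}+e^{-tA}(P_0-P_{\mathrm{st}}),
 \label{Pt}
\end{equation}
\textit{where $A$ is self-adjoint and satisfies Eq.~(\ref{rates}) with the choice
(\ref{phi2}).} In particular, $\lambda_1>0$. The spectral theorem and
Eq.~(\ref{pyth}) give
\begin{equation}
 \begin{split}
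 \|P(t)-P_{\mathrm{st}}\|_*&\le e^{-\lambda_1t}\,\|P_0-P_{\mathrm{st}}\|_*,\\
 W(P(t))-W(P_{\mathrm{st}})&\le e^{-2\lambda_1t}\,[W(P_0)-W(P_{\mathrm{st}})].
 \end{split}
 \label{H}
\end{equation}
The second inequality is an $H$ theorem, with the interaction energy in the role
of the free energy. If $\psi$ is unbounded, then $\lambda_n\to\infty$, and $A$
has a complete orthogonal system of modes that decay without oscillation. For
L\'{e}vy flights, Eq.~(\ref{phi}) holds with $\varphi(w)=\gamma w^{\alpha/2}$ and
$c_1=c_2=1$, so that
\begin{equation}
 \frac{\gamma\,\mu_n^{\alpha/2}}{4\Lambda^{2-\alpha}}\le\lambda_n\le
 \gamma\,\mu_n^{\alpha/2},\qquad
 \lambda_1\ge\frac{\gamma\pi^\alpha}{4L^2}\Big(\frac{b}{d+3}\Big)^{2-\alpha}.
 \label{stable}
\end{equation}

\section{CONCLUSIONS}

When the jumps of an isotropic white noise are stopped at the wall of a convex
container, the probability current is the gradient of a potential. The steady
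state is the unique distribution that makes this potential constant, and it
minimizes an explicit energy. For L\'{e}vy flights it is the Riesz equilibrium
measure of order $2-\alpha$, of which the symmetric beta distribution is the
one-dimensional case. For $d\ge2$ the relaxation is exponential, and its rates
are real and are controlled by the Neumann eigenvalues of the container.

The argument depends on isotropy, convexity, and the stopping rule. It does not
extend the skewed solutions of Ref.~\cite{DHH} to $d\ge2$. Nor does it cover a
wall that returns an escaping particle to the nearest boundary point, a rule that
agrees with stopping on an interval but differs from it in higher dimensions.

\end{document}
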